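\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ram}[2]{R(J_{#1},J_{#2})}
\newcommand{\NO}{NO_6^-(2)}

\title{The extremal graph for $R(K_5-e,K_6-e)$ and a new bound for $R(K_6-e,K_6-e)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $J_k$ for $K_k-e$. Goedgebeur and Van Overberghe proved that $\ram{5}{6}=37$ and asked whether the strongly regular graph $\NO$ is the only extremal graph for this number. We prove that it is. We also lower the upper bound on the first open diagonal number of this family to $\ram{6}{6}\leq 67$. Both results come from a study of the vertices of degree 16 in graphs with no $J_5$ and no $J_6$ in the complement. The proofs use published enumerations of smaller Ramsey graphs, but no new computations.

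\bigskip\noindent\textbf{Keywords:} Ramsey number, almost-complete graph, extremal graph, strongly regular graph
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $J_k$ is the graph obtained by deleting one edge from $K_k$. A \emph{$(J_k,J_l)$-graph} is a graph with no subgraph $J_k$ whose complement has no subgraph $J_l$. If it has $n$ vertices, it is a \emph{$(J_k,J_l;n)$-graph}. The \emph{Ramsey number} $\ram{k}{l}$ is the least $n$ for which there is no $(J_k,J_l;n)$-graph, and the $(J_k,J_l)$-graphs on $\ram{k}{l}-1$ vertices are called \emph{extremal}.

Few of these numbers are known; see Radziszowski's survey~\cite{survey}. Clapham et al.~\cite{CEHMS} determined $\ram{5}{5}=22$. McNamara and Radziszowski~\cite{McR} showed that $\ram{4}{6}=17$ and $\ram{4}{7}=28$. Following upper bounds of Lidick\'y and Pfender~\cite{LP}, Goedgebeur and Van Overberghe~\cite{GV} proved that $\ram{5}{6}=37$ and $\ram{5}{7}=65$. More recently, the related values $R(K_4,J_6)=30$~\cite{JKR} and $R(K_5,J_5)=30$~\cite{Ang} were obtained by computer.

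The extremal graphs for $\ram{4}{7}$ and $\ram{5}{7}$ are unique~\cite{McR,GV}. For $\ram{5}{6}$ one extremal graph is known, namely $\NO$. Whether there are others is the open problem posed in~\cite[Section~4]{GV}, where uniqueness was checked among the block-circulant graphs on at most six blocks.

For the next diagonal number, the best published bounds that we know of are $45\leq\ram{6}{6}\leq 70$ (see~\cite{survey}). The upper bound is $4\ram{4}{6}+2$ and comes from counting triangles. The results of Rousseau and Sheehan on books~\cite{RS} lower it to 69, because 69 is not a sum of two squares.

In Section~\ref{sect:UB} we show that a $(J_5,J_6)$-graph has at most 16 vertices of degree 16, and deduce that $\ram{6}{6}\leq 67$ (Theorem~\ref{thm:66}). In Section~\ref{sect:unique} we solve the problem from~\cite{GV} by proving that $\NO$ is the only $(J_5,J_6;36)$-graph (Theorem~\ref{thm:unique}). Section~\ref{sect:further} discusses what remains open.

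\section{Improving the upper bound on $\ram{6}{6}$}
\label{sect:UB}

\subsection{Definitions and preliminaries}

For a vertex $v$, let $N(v)$ be its set of neighbours, $d(v)=|N(v)|$, and $M(v)$ the set of vertices other than $v$ that are not adjacent to $v$. We identify a set $X$ of vertices with the subgraph it induces, and write $e(X)$ for its number of edges. In a $(J_k,J_l)$-graph, $N(v)$ is a $(J_{k-1},J_l)$-graph and $M(v)$ is a $(J_k,J_{l-1})$-graph.

We rely on the following published results. Parts (b) and (c) were obtained by computer.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}[(a)]
\item $\ram{4}{5}=13$, $\ram{4}{6}=17$ and $\ram{5}{5}=22$ \textup{\cite{survey,McR,CEHMS}}.
\item A $(J_4,J_6;14)$-graph has at most $39$ edges, and a $(J_4,J_6;15)$-graph has at most $45$. There are exactly four $(J_4,J_6;16)$-graphs, with $40$, $48$, $49$ and $50$ edges \textup{\cite[Appendix]{GV}}.
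\item For $n=19,20,21$, a $(J_5,J_5;n)$-graph has at least $78$, $90$, $105$ edges, respectively \textup{\cite[Appendix]{GV}}; see also \textup{\cite{Rad}}.
\item $\NO$ is a $(J_5,J_6;36)$-graph \textup{\cite{GV}}.
\end{enumerate}
\end{fact}

As in~\cite{Rad,GV}, we combine such edge counts with Goodman's formula. Let $t(v)=e(N(v))$, and let $\bar t(v)$ be the number of non-adjacent pairs in $M(v)$.

\begin{lemma}[Goodman~\cite{Goodman}]\label{lem:goodman}
In a graph on $n$ vertices, the average of
\[ g(v)=t(v)+\bar t(v)+\tfrac32\,d(v)\,(n-1-d(v)) \]
over all vertices $v$ equals $\binom{n-1}{2}$.
\end{lemma}

A $(J_5,J_6)$-graph has the following two properties.
\begin{enumerate}[(P1)]
\item No triangle has two common neighbours. Equivalently, the common neighbourhood of two adjacent vertices contains no path on three vertices.
\item Any six vertices span at least two edges. In particular, a vertex outside an independent 5-set has at least two neighbours in that set.
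\end{enumerate}
By Fact~\ref{fact}(a), its degrees are at most 16. We call a vertex of degree 16 \emph{heavy}.

\subsection{The $(J_4,J_6;16)$-graphs}

We need explicit descriptions of the four graphs in Fact~\ref{fact}(b), which go back to~\cite{McR}.

The \emph{Clebsch graph} has as vertices the subsets of $\{1,\dots,5\}$ of size at most two. We join $\emptyset$ to every singleton, $i$ to $ij$, and any two disjoint pairs. This graph is vertex-transitive, 5-regular and triangle-free, and any two non-adjacent vertices have exactly two common neighbours.

The graph $H_0$ has twelve \emph{cells} $a_i,b_i,c_i,d_i$, arranged in rows $a,b,c,d$ and columns $i=1,2,3$, and four \emph{hubs} $s_{ab},s_{bc},s_{cd},s_{da}$. Its 48 edges are as follows:
\begin{itemize}
\item each column is a 4-cycle $a_ib_ic_id_i$;
\item $a_ic_j$ and $b_id_j$ are edges whenever $i\neq j$;
\item each hub is adjacent to the six cells of the two rows in its name.
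\end{itemize}
The pairs $s_{ab}s_{cd}$ and $s_{bc}s_{da}$ are the \emph{diagonals}. An \emph{$H$-graph} is $H_0$ with zero, one or both diagonals added as edges. Permuting the columns, or applying a symmetry of the 4-cycle $abcd$ to the rows, maps $H$-graphs to $H$-graphs. This is what we mean below by \emph{symmetry}.

\begin{lemma}\label{lem:four}
Every $(J_4,J_6;16)$-graph is the Clebsch graph or an $H$-graph.
\end{lemma}
\begin{proof}
These graphs have 40, 48, 49 and 50 edges, so by Fact~\ref{fact}(b) it suffices to show that they are $(J_4,J_6)$-graphs. Note that a 6-set spanning at most one edge has at least four isolated vertices.

In the Clebsch graph each $M(v)$ is a Petersen graph, in which any five vertices span at least two edges. This settles the Clebsch graph.

In an $H$-graph, the neighbourhood of a hub is $3K_2$ or $3K_2\cup K_1$, and the neighbourhood of a cell is $2K_2\cup 2K_1$. So there is no $J_4$. Suppose that a 6-set $Q$ spans at most one edge of $H_0$. The non-neighbours of $s_{ab}$ are the other three hubs and the rows $c,d$, which induce $3K_2$. Any five of these nine vertices span at least two edges, so no hub is isolated in $Q$. If $s_{ab}\in Q$, then $Q$ has four isolated cells in rows $c,d$, which is impossible. So $Q$ consists of cells, and we may assume that $a_1$ is isolated in $Q$. The other cells not adjacent to $a_1$ are $a_2,a_3,b_2,b_3,d_2,d_3,c_1$. They induce a graph with 8 edges and maximum degree 3, so any five of them span at least two edges, a contradiction.
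\end{proof}

\subsection{Neighbourhood constraints}
\label{subsect:types}

In this subsection $G$ is a $(J_5,J_6)$-graph of any order, and $v$ is a vertex for which $N(v)$ is an $H$-graph. We first restrict the ways in which a further vertex can be attached to $N(v)$. This is a hand version of the use of feasible cones by McKay and Radziszowski~\cite{MR}.

For $u\in M(v)$, put $S(u)=N(v)\cap N(u)$ and $T(u)=N(v)\setminus N(u)$. When $u$ is fixed we write $S$ and $T$. We let $T_a$ be the set of columns $i$ with $a_i\in T$, and similarly for the other rows. The letters $i,j,l$ stand for the three columns in some order.

\begin{lemma}\label{lem:types}
Up to symmetry, every $u\in M(v)$ has one of the following types.
\begin{enumerate}[I.]
\item All four hubs are in $S$. The set $T$ consists of rows $a$ and $c$ and at most three further cells.
\item The hubs in $S$ are $s_{ab}$ and $s_{cd}$. Moreover $a_i,d_i,b_j,c_j\in S$ and $b_i,c_i,a_j,d_j\in T$.
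\item The hubs in $S$ are $s_{da}$ and $s_{ab}$. Moreover $T_a=\{l\}$, $T_b=T_d=\{i,j\}$ and $c_l\in S$. We call $a_l$ the \emph{centre} of $u$.
\item No hub is in $S$, and each row has at most one cell in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following rules and their images under symmetry.
\begin{enumerate}[(R1)]
\item If $s_{ab}\in S$, then $T_a\cup T_b=\{1,2,3\}$.
\item If $s_{ab}\in T$, then $|T_c|,|T_d|\leq2$, and $T_c=T_d$ if both have size 2.
\item If $s_{ab},s_{bc}\in T$, then $|T_d|\leq1$.
\item If $s_{ab}\in T$ and $T_d=\{j,l\}$, then $i\notin T_a\cap T_c$.
\item If $i\in T_a\cap T_c$, then at most two of $b_j,b_l,d_j,d_l$ are in $T$.
\end{enumerate}
Rule (R1) holds because $v$ is already a common neighbour of each triangle $s_{ab}a_ib_i$. Rule (R3) and the first part of (R2) follow from (P2), since a row together with the two hubs not adjacent to it is an independent 5-set. If any remaining statement fails, then it names five vertices of $T$ that span exactly one edge, and together with $u$ they violate (P2).

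\emph{Four hubs in $S$.} By (R1), each column lies in $T_a\cap T_c$ or in $T_b\cap T_d$. We may assume that two columns lie in $T_a\cap T_c$. By (R5) the third is not in $T_b\cap T_d$, so it is also in $T_a\cap T_c$. Summing (R5) over the three columns gives $|T_b|+|T_d|\leq3$. This is type I.

\emph{Three hubs in $S$.} Say $s_{ab}\in T$. By (R1) and (R2) we may assume that $T_c=\{i\}$ and $T_d=\{j,l\}$. Then (R1) for $s_{da}$ gives $i\in T_a$, contradicting (R4).

\emph{Exactly $s_{ab},s_{cd}$ in $S$.} By (R2), each row has at most two cells in $T$. By (R1) and symmetry we may assume that $T_b=\{1,2,3\}\setminus\{j\}$. Then $j\in T_a$ by (R1), so $j\notin T_c$ by (R4), so $j\in T_d$ by (R1). As $T_a$ and $T_d$ both contain $j$, rule (R2) shows that some column $i$ lies in neither. Thus $a_i,d_i,b_j,c_j\in S$, and (R1) gives type II.

\emph{Exactly $s_{da},s_{ab}$ in $S$.} We have $|T_a|\leq1$ by (R3) and $|T_b|,|T_d|\leq2$ by (R2). So (R1) forces $T_a=\{l\}$ and $T_b=T_d=\{i,j\}$, and (R4) gives $c_l\in S$. This is type III.

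\emph{At most one hub in $S$.} If only $s_{da}$ is in $S$, then $|T_a|,|T_d|\leq1$ by (R3), contradicting (R1). If no hub is in $S$, then (R3) gives type IV.
\end{proof}

\begin{lemma}\label{lem:cells}
No cell of $N(v)$ is heavy.
\end{lemma}
\begin{proof}
Suppose that $a_1$ is heavy. The common neighbourhood of $v$ and $a_1$ is
\[ C=\{s_{ab},b_1,s_{da},d_1,c_2,c_3\}, \]
and its only edges are $s_{ab}b_1$ and $s_{da}d_1$. By Lemma~\ref{lem:four}, $N(a_1)$ is therefore an $H$-graph in which $v$ is a cell. Label it with primed letters so that
\[ a_1'=v,\quad c_2'=c_2,\quad c_3'=c_3,\quad \{s_{ab}',b_1'\}=\{s_{ab},b_1\},\quad \{s_{da}',d_1'\}=\{s_{da},d_1\}. \]
The \emph{signature} of a vertex is its set of neighbours among $s_{ab},b_1,s_{da},d_1$. The following vertices lie in $M(v)\cap N(a_1)$.
\begin{center}
\begin{tabular}{c|c|c}
vertices & signature & number of neighbours in $\{c_2,c_3\}$\\ \hline
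$c_1'$ & $\{b_1',d_1'\}$ & 0\\
$a_2',a_3'$ & $\{s_{ab}',s_{da}'\}$ & 1\\
$b_2',b_3'$ & $\{s_{ab}',d_1'\}$ & 1\\
$d_2',d_3'$ & $\{b_1',s_{da}'\}$ & 1
\end{tabular}
\end{center}
One line of this table has signature $\{b_1,d_1\}$. By Lemma~\ref{lem:types}, a vertex of $M(v)$ with this signature is of one of two kinds. Either it has type III with centre $c_1$ and is adjacent to both $c_2$ and $c_3$, or it has type IV and is adjacent to at least one of them. So this line is not the first, and it consists of two non-adjacent vertices of type IV. Applying (P2) to them and the four hubs shows that both diagonals of $N(v)$ are edges.

Exchanging the roles of $v$ and $a_1$ shows the same for $N(a_1)$. Hence the vertex $w=s_{bc}'\in M(v)\cap N(a_1)$ has signature $\{b_1',s_{da}'\}$. It is adjacent to $c_1'$, $c_2$ and $c_3$.

For a vertex $u\in M(v)$ adjacent to $a_1$ and $s_{ab}$, Lemma~\ref{lem:types} leaves these possibilities.
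\begin{enumerate}[(i)]
\item If $u$ is not adjacent to $s_{da}$, then either $u$ has type II and is adjacent to $s_{cd}$ and to $c_2$ or $c_3$, or $u$ has type III with centre $b_1$ and is adjacent to neither $c_2$ nor $c_3$.
\item If $u$ is adjacent to $s_{da}$, then either $u$ has type I and rows $b,d$ lie in $T(u)$, or $u$ has type III with centre $a_l$ for some $l\neq1$ and is adjacent to $c_l$.
\end{enumerate}
Up to exchanging rows $b$ and $d$ in both labellings, there are two cases.

\emph{Case 1: $b_1'=s_{ab}$ and $d_1'=s_{da}$.} By (ii), $c_1'$ has type I. The signature of $w$ is $\{s_{ab},d_1\}$, so $w$ has type II by (i). Then $a_1$ and $s_{cd}$ are common neighbours of the triangle $s_{ab}c_1'w$, contradicting (P1).

\emph{Case 2: $b_1'=s_{ab}$ and $d_1'=d_1$.} By (i), $c_1'$ has type III with centre $b_1$. The vertices $d_2',d_3',w$ are pairwise non-adjacent and have signature $\{s_{ab},s_{da}\}$. Suppose that one of them, $u$, has type III, say with centre $a_2$. Then the path $a_1s_{ab}b_2$ lies in the common neighbourhood of $u$ and $c_1'$, so these two are not adjacent. But now $\{u,c_1',s_{cd},b_1,a_2,a_3\}$ spans only the edge $ua_3$, contradicting (P2). So by (ii) all three have type I, and together with row $b$ they form an independent 6-set. This again contradicts (P2).
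\end{proof}

\subsection{Triangle constraints}

\begin{theorem}\label{thm:heavy}
In a $(J_5,J_6;n)$-graph, the heavy vertices induce a graph without $J_4$. Hence there are at most $16$ heavy vertices, and at most $(15n+16)/2$ edges.
\end{theorem}
\begin{proof}
Suppose that a heavy vertex $v$ has three heavy neighbours forming a path. If $N(v)$ is an $H$-graph, they are hubs by Lemma~\ref{lem:cells}, but the hubs span no such path. So $N(v)$ is the Clebsch graph, and we may assume that the path has middle vertex $w=\emptyset$ and ends $1$ and $2$. The vertex $v$ has degree 5 in each of $N(w)$, $N(1)$ and $N(2)$. As $H$-graphs have minimum degree 6, these three neighbourhoods are Clebsch graphs.

In $N(w)$, the vertices $1$ and $2$ have a common neighbour $u\neq v$. It is not adjacent to $v$. The only common neighbours of $u$ and $v$ in $N(w)$ are $1$ and $2$, so $u$ is adjacent to none of $3,4,5$. In $N(1)$, the vertices $u$ and $v$ have exactly one common neighbour besides $w$. So $u$ is adjacent to exactly one of $12,13,14,15$, and likewise to exactly one of $12,23,24,25$.

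The sets $\{4,5,12,13,23\}$ and $\{3,5,12,14,24\}$ are independent, so $u$ has two neighbours in each by (P2). If $u$ is adjacent to $12$, then it is also adjacent to $13$ or $23$. If not, then it is adjacent to both $13$ and $14$. Either conclusion contradicts the previous paragraph.

Thus the heavy vertices induce a $(J_4,J_6)$-graph, which has at most 16 vertices. All other vertices have degree at most 15.
\end{proof}

\begin{theorem}\label{thm:66}
$\ram{6}{6}\leq67$.
\end{theorem}
\begin{proof}
Let $v$ be a vertex of a $(J_6,J_6;67)$-graph. Both $N(v)$ and the complement of $M(v)$ are $(J_5,J_6)$-graphs, and together they have 66 vertices. By Theorem~\ref{thm:heavy}, $t(v)+\bar t(v)\leq(15\cdot66+32)/2=511$. Therefore
\[ g(v)\leq 511+\tfrac32\cdot33^2=2144.5<2145=\tbinom{66}{2} \]
for every $v$, contradicting Lemma~\ref{lem:goodman}.
\end{proof}

\section{The extremal graph for $\ram{5}{6}$}
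\label{sect:unique}

Throughout this section $G$ is a $(J_5,J_6;36)$-graph. We determine its degrees, then its neighbourhoods, and finally $G$ itself.

\subsection{Degrees}

\begin{lemma}\label{lem:noH}
No neighbourhood in $G$ is an $H$-graph.
\end{lemma}
\begin{proof}
Suppose that $N(v)$ is an $H$-graph, so that $|M(v)|=19$. We use the notation of Section~\ref{subsect:types}. Let $n_1,\dots,n_4$ be the numbers of vertices of types I--IV. Let $\tau(u)$ be the number of cells in $T(u)$. For the four types, $\tau(u)$ is at most 9, 8, 7 and 4, respectively. Let $\sigma$ be the sum of $\tau(u)-6$ over the vertices of types II and III. We first show that
\begin{equation}\label{eq:sigma}
\sigma\leq12 .
\end{equation}

An \emph{$s_{ab}$-triple} is a set of three cells in rows $a,b$ that meets both rows and all three columns. Triples for the other hubs are defined in the same way, so there are 24 triples in all. A vertex $u$ of type II or III \emph{owns} an $s$-triple if $u$ is adjacent to the hub $s$ and the triple lies in $T(u)$. A vertex of type III owns two triples. A vertex of type II owns $\tau(u)-4$ triples, one for each cell of $T(u)$ in column $l$. In both cases $\tau(u)-6$ is at most half the number of triples owned. So (\ref{eq:sigma}) follows if no triple has two owners.

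Suppose that distinct vertices $u$ and $u'$ both own $\{a_1,a_2,b_3\}$. An owner of type III is adjacent to $b_1,b_2,a_3$ and not to $s_{cd}$. An owner of type II is adjacent to $a_3$, $d_3$ and at least one of $b_1,b_2$, and not to $s_{bc}$. If one of $u,u'$ has type III, then their common neighbourhood contains a path $a_3s_{ab}b_j$ with $j\in\{1,2\}$, and we put $s=s_{cd}$. Otherwise it contains the path $s_{ab}a_3d_3$, and we put $s=s_{bc}$. In both cases $u$ and $u'$ are non-adjacent by (P1), and $\{u,u',a_1,a_2,b_3,s\}$ spans at most one edge. This contradicts (P2) and proves (\ref{eq:sigma}).

Each hub has at least 7 neighbours in $N(v)\cup\{v\}$, hence at most 9 in $M(v)$. So $4n_1+2n_2+2n_3\leq36$. As $n_1+n_2+n_3+n_4=19$, this gives $n_4\geq n_1+1$.

Each cell has 7 neighbours in $N(v)\cup\{v\}$ and, by Lemma~\ref{lem:cells}, degree at most 15. So it has at least 11 non-neighbours in $M(v)$, and
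\[ 18=12\cdot11-6\cdot19\leq\sum_{u\in M(v)}(\tau(u)-6)\leq 3n_1+\sigma-2n_4\leq n_1+\sigma-2 . \]
With (\ref{eq:sigma}) this gives $n_1\geq8$, so $n_4\geq9$ and $n_2+n_3\leq2$. But then $\sigma\leq4$, and the same inequality gives $n_1\geq16$. Now $n_1+n_4>19$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
The graph $G$ is $15$-regular, and any two adjacent vertices have exactly six common neighbours.
\end{lemma}
\begin{proof}
By Fact~\ref{fact}(a), every degree is 14, 15 or 16. By Lemmas~\ref{lem:four} and~\ref{lem:noH}, a heavy vertex has $t(v)=40$. Fact~\ref{fact}(b) and (c) now give the following upper bounds.
\begin{center}
\begin{tabular}{c|ccc|c}
$d(v)$ & $t(v)$ & $\bar t(v)$ & $\frac32d(v)(35-d(v))$ & $g(v)$\\ \hline
14 & 39 & 105 & 441 & 585\\
15 & 45 & 100 & 450 & 595\\
16 & 40 & 93 & 456 & 589
\end{tabular}
\end{center}
The average of $g(v)$ is $\binom{35}{2}=595$, so $d(v)=15$ and $t(v)=45$ for all $v$. Deleting any vertex from $N(v)$ leaves at most 39 edges, by Fact~\ref{fact}(b). Hence $N(v)$ has minimum degree at least 6, and so it is 6-regular.
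\end{proof}

\subsection{Neighbourhoods}

By (P1) and (P2), the six common neighbours of the ends of an edge induce $3K_2$ or $2K_2\cup2K_1$. In the second case we call the edge \emph{thin}. Every neighbourhood $K$ in $G$ has the following property:
\begin{equation}\label{eq:GQ}
\text{a vertex of $K$ outside a triangle of $K$ has exactly one neighbour in that triangle.}
\end{equation}
Indeed, the triangle sends 12 edges to the other 12 vertices of $K$. No vertex receives two of them, as $K$ has no $J_4$.

\begin{lemma}\label{lem:three}
Let $vx$ be an edge of $G$, and let $u\in M(v)\cap N(x)$. Then $u,v,x$ have at least two common neighbours, and exactly three if $vx$ is not thin. For a given thin edge $vx$, at most one such $u$ has exactly two.
\end{lemma}
\begin{proof}
We work inside $N(x)$. By (\ref{eq:GQ}), $u$ is adjacent to exactly one end of each edge in the neighbourhood of $v$. This proves the first statement.

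Let $vx$ be thin, and let $p,q$ be the isolated vertices in the neighbourhood of $v$. Each of $p,q$ is adjacent to five of the eight non-neighbours of $v$. The five that are adjacent to $p$ span two disjoint edges. As there is no $J_4$, the vertex $q$ misses an end of each of these edges. So $p$ and $q$ share at most three of the eight vertices, and at most one of the eight is adjacent to neither $p$ nor $q$.
\end{proof}

\begin{lemma}\label{lem:thin}
No edge of $G$ is thin. For non-adjacent $u$ and $v$, the common neighbourhood is $K_{3,3}$.
\end{lemma}
\begin{proof}
Fix $v$, put $K=N(v)$, and let $\nu$ be the number of thin edges at $v$. A vertex $x\in K$ is incident with two edges of $K$ lying in no triangle of $K$ if $vx$ is thin, and with none otherwise. So exactly $\nu$ edges of $K$ lie in no triangle of $K$.

For $u\in M(v)$, put $S(u)=K\cap N(u)$. Each vertex of $K$ has 8 neighbours in $M(v)$. The ends of an edge of $K$ have 4 common neighbours in $M(v)$ if the edge lies in a triangle of $K$, and 5 otherwise. Thus $\sum_u|S(u)|=120$ and $\sum_ue(S(u))=180+\nu$. Since $|M(v)|=20$,
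\begin{equation}\label{eq:nu}
\sum_{u\in M(v)}\bigl(e(S(u))-3|S(u)|+9\bigr)=\nu .
\end{equation}

Consider one set $S=S(u)$. It is not empty, because $K\setminus S$ is a $(J_4,J_5)$-graph and so has at most 12 vertices. It is triangle-free by (P1), and has minimum degree at least 2 by Lemma~\ref{lem:three}. Hence $|S|\geq4$. The $|S|+4$ common non-neighbours of $u$ and $v$ form a $(J_5,J_4)$-graph, so $|S|\leq8$.

Mantel's theorem gives $e(S)\leq\lfloor|S|^2/4\rfloor$. So the term of $u$ in (\ref{eq:nu}) is at most 0, unless $S$ is a 4-cycle or $S$ has 8 vertices and 16 edges. In the latter case $K\setminus S$ has 7 vertices and $45-48+16=13$ edges. This is impossible: a graph on 7 vertices without $J_4$ has at most 12 edges if it is triangle-free, and at most $3+4+4$ otherwise.

If $S(u)$ is a 4-cycle, then the term of $u$ is 1. By Lemma~\ref{lem:three}, each of the four vertices $x$ of the cycle has $vx$ thin, and $x$ lies in no such cycle for any other $u$. So (\ref{eq:nu}) gives $\nu\leq\nu/4$, that is, $\nu=0$.

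By Lemma~\ref{lem:three}, each $S(u)$ is now 3-regular. Being triangle-free, it has at least six vertices. The average size is $120/20=6$, so each $S(u)$ has exactly six vertices and is $K_{3,3}$.
\end{proof}

\subsection{Uniqueness}

At this point each neighbourhood in $G$ is the collinearity graph of a generalised quadrangle of order $(2,2)$. Graphs with this property were classified by Buekenhout and Hubaut~\cite{BH}. We give a short direct argument for the case that we need.

\begin{theorem}\label{thm:unique}
Up to isomorphism, $\NO$ is the only extremal graph for $\ram{5}{6}$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact}(d), it suffices to show that $G$ is determined up to isomorphism. Fix $v$ and let $K=N(v)$. By Lemma~\ref{lem:thin} and (\ref{eq:GQ}), the triangles of $K$ are the lines of a generalised quadrangle of order $(2,2)$. This quadrangle is unique~\cite[5.2.3]{PT}. So we may identify $K$ with the graph on the 2-subsets of $\{1,\dots,6\}$ in which disjoint pairs are adjacent.

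For each of the ten partitions $\pi$ of $\{1,\dots,6\}$ into two triples, let $S_\pi$ be the set of six pairs lying within a part. Every induced $K_{3,3}$ in $K$ is some $S_\pi$, because its two sides cover disjoint sets of at least three points each. Any two of the sets $S_\pi$ meet in exactly one edge, and every edge of $K$ lies in exactly two of them.

Put $F_\pi=\{u\in M(v):S(u)=S_\pi\}$. By Lemma~\ref{lem:thin} these sets partition $M(v)$, and by (P1) each is independent. For $\pi\neq\rho$, consider the common neighbourhood of the ends of the edge $S_\pi\cap S_\rho$. It induces $3K_2$, and it consists of $v$, one vertex of $K$, and $F_\pi\cup F_\rho$. Hence $|F_\pi|=|F_\rho|=2$, and the edges between $F_\pi$ and $F_\rho$ form a perfect matching.

Fix a partition $\pi_0$ and a vertex $u_0\in F_{\pi_0}$. For $\pi\neq\pi_0$, let $u_\pi$ be the neighbour of $u_0$ in $F_\pi$, and put $e_\pi=S_\pi\cap S_{\pi_0}$. The $e_\pi$ are the nine edges of $S_{\pi_0}\cong K_{3,3}$. Suppose that $e_\pi=xy$ and $e_\rho$ share the vertex $x$, where $\pi\neq\rho$. Then $y,u_\pi,u_\rho$ are common neighbours of $u_0$ and $x$, and $u_\pi$ is adjacent to $y$. So $u_\pi$ is not adjacent to $u_\rho$, by (P1).

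The vertices $u_0$ and $u_\pi$ have six common neighbours: the two ends of $e_\pi$ and four of the vertices $u_\rho$. Exactly four edges $e_\rho$ are disjoint from $e_\pi$. Hence $u_\pi$ and $u_\rho$ are adjacent if and only if $e_\pi$ and $e_\rho$ are disjoint. This determines all the matchings between the sets $F_\pi$, and therefore $G$.
\end{proof}

\section{Further research}
\label{sect:further}

The extremal graphs for $\ram{4}{7}$, $\ram{5}{6}$ and $\ram{5}{7}$ are now all known to be unique. The value of $\ram{6}{6}$ remains open, between 45 and 67. We have no reason to think that the upper bound is tight. The next step would be to sharpen Theorem~\ref{thm:heavy}.

\begin{problem}
How many vertices of degree $16$ can a $(J_5,J_6)$-graph have?
\end{problem}

If the answer is at most 8, then the proof of Theorem~\ref{thm:66} gives $\ram{6}{6}\leq66$. We were not able to decide whether this is so.

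\end{document}
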